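# Quiver mutations and monoids with arbitrary frozen vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Li and Luo obtained mutation-invariant presentations of the Boolean reflection monoids from three families of Dynkin diagrams with one frozen end vertex. We construct mutation-invariant monoid presentations for every ice quiver whose mutable part has finite type, over both the Weyl group and the Artin group. There is no restriction on the Dynkin type or on the number, positions and weights of the frozen vertices. When the weights near the frozen vertices stay at most 3, relations attached to edges and chordless cycles suffice, and the mutable part may then be arbitrary. Over finite Weyl groups we describe the resulting inverse monoids explicitly.

## 1. Introduction

Cluster algebras of finite type are classified by Dynkin diagrams [FZ03]. Barot and Marsh [BM] showed that every quiver of finite type presents the corresponding Weyl group, and that a mutation changes the generators by a simple conjugation. Grant and Marsh [GM] and Haley, Hemminger, Landesman and Peck [HHLP] lifted this to Artin groups. Felikson and Tumarkin [FT] treated affine types and unpunctured surfaces.

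Reflection monoids were introduced by Everitt and Fountain [EF10, EF13]. Duan, Li and Luo [DLL] brought them into this picture by letting a frozen vertex stand for an idempotent generator. They considered the diagrams $A^\varepsilon_{n-1}$, $B^\varepsilon_n$, $D^\varepsilon_n$, obtained from $A_n$, $B_{n+1}$, $D_{n+1}$ by freezing the end of the long branch. Their main theorem says that every quiver in these mutation classes presents a Boolean reflection monoid. Duan [Du] recently proved the Artin analogue in types $A^\varepsilon$ and $D^\varepsilon$. Both papers use explicit lists of the quivers in each class.

The aim of this paper is to remove the restrictions on the diagram. We define a monoid $M(Q)$ by generators and relations, and prove in Theorem 3.3 that it is invariant under mutation in the last two rows of the following table. A frozen vertex is called *light* if the weights near it remain at most 3 under all mutations (Definition 3.1).

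| Mutable part | Frozen vertices | Group | Reference |
|---|---|---|---|
| $A$, $B$, $D$ | one end vertex | Weyl | [DLL] |
| $A$, $D$ | one end vertex | Artin | [Du] |
| any finite type | arbitrary | Weyl or Artin | Theorem 3.3, Rule I |
| arbitrary | light | any compatible family | Theorem 3.3, Rule II |

The third row covers every cluster algebra of finite type with geometric coefficients. Its relations are produced by a greedy procedure, whose outcome we prove to be independent of all choices. In the fourth row the relations are read directly from edges and chordless cycles. That row includes every Dynkin diagram with any set of vertices frozen, as well as surfaces with frozen boundary segments that are not loops.

Theorem 3.7 determines the associated inverse monoids over finite Weyl groups. Corollary 3.8 recovers the Boolean reflection monoids and presents the Coxeter arrangement monoids of all Weyl groups as quotients.

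The two ranges cannot be enlarged by the same rules. Cycle relations can fail to suffice once weight 4 occurs (Example 3.6). Finite type is exactly the condition under which the greedy procedure terminates for all frozen vertices (Lemma 4.1). In infinite type we do not treat frozen vertices to which neither rule applies.

Several ingredients come from earlier work. The substitution of generators and the cycle words are those of [BM, HHLP], and the role of the product of weights along a cycle is due to Seven [S]. Lemma 5.1 is a form of the polygon and hexagon relations of King and Qiu [KQ], see also [HHQ]. The confluence argument follows Newman [N] and Eriksson [Er].

The paper is organized as follows. Section 2 fixes notation, and Section 3 states the results and identifies the monoids. Section 4 studies mutations near a frozen vertex. Section 5 establishes two identities in the groups, and Section 6 proves Theorem 3.3.

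## 2. Preliminaries

### 2.1. Mutation of quivers

Let $I$ and $J$ be finite sets of *mutable* and *frozen* vertices. Let $B$ be a skew-symmetrizable integer matrix indexed by $I\sqcup J$, and put $b_{uv}=\operatorname{sgn}(B_{uv})\sqrt{|B_{uv}B_{vu}|}$. The *ice quiver* $Q$ has an arrow $u\to v$ of weight $b_{uv}^2$ whenever $b_{uv}>0$ and $u,v$ are not both frozen. Its *mutable part* is the full subquiver on $I$.

The matrix $(b_{uv})$ is skew-symmetric and is conjugate to $B$ by a positive diagonal matrix. Mutation $\mu_k$ at $k\in I$ changes both matrices by the same rule:
$$
b'_{uv}=\begin{cases}-b_{uv}& k\in\{u,v\},\\ b_{uv}+[b_{uk}]_+[b_{kv}]_+-[-b_{uk}]_+[-b_{kv}]_+&\text{otherwise,}\end{cases}\tag{2.1}
$$
where $[r]_+=\max(r,0)$. It commutes with restriction to a full subquiver containing $k$, and it preserves the components of the mutable part.

The product of the $b_{uv}$ around a cycle is an integer. Hence, for a triangle whose weights are at most 3,
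$$
\text{the three numbers } |b_{uv}| \text{ are } 1,\kappa,\kappa \text{ in some order, with } \kappa\in\{1,\sqrt2,\sqrt3\}.\tag{2.2}
$$

We regard $Q$ as the quiver of a seed in the cluster algebra of $B$, use the same letter for the seed, and write $\mathcal U$ for the set of all seeds. The new vertex of $\mu_k(Q)$ is again called $k$. The mutable part has *finite type* if it is mutation equivalent to an oriented union of Dynkin diagrams. We use two results of Fomin and Zelevinsky.

* **(F1)** [FZ03, Theorems 1.5 and 1.8] The mutable part has finite type if and only if its weights are at most 3 throughout $\mathcal U$. In that case $\mathcal U$ is finite.
* **(F2)** [FZ02, Theorem 7.7] Let $i,j\in I$, and put $m_{ij}=2,3,4,6$ when $b_{ij}^2=0,1,2,3$ respectively. In these cases the seeds obtained by mutating only at $i$ and $j$ form a cycle of length $m_{ij}+2$.

### 2.2. Groups determined by quivers

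Write $(gh\cdots)_m$ for an alternating product of $m$ factors.

**Definition 2.1.** A *compatible family* assigns to each $Q\in\mathcal U$ a group $G(Q)$ with generators $s_i$, $i\in I$, such that the following hold.

* **(G1)** $(s_is_j\cdots)_{m_{ij}}=(s_js_i\cdots)_{m_{ij}}$ whenever $i\neq j$ and $b_{ij}^2\le3$.
* **(G2)** For $Q'=\mu_k(Q)$ there is an isomorphism $\phi_{QQ'}\colon G(Q')\to G(Q)$ sending $s'_i$ to $s_ks_is_k^{-1}$ if $i\to k$ in $Q$, and to $s_i$ otherwise.

In finite type, let $A(Q)$ be defined by (G1) and the relations
$$
[\,s_{i_0},\ s_{i_1}^{-1}\cdots s_{i_{d-1}}^{-1}s_{i_d}s_{i_{d-1}}\cdots s_{i_1}]=1,
$$
one for each mutable chordless cycle $i_0\to i_1\to\dots\to i_d\to i_0$ in which all weights are 1 or the arrow $i_d\to i_0$ has weight 2. These groups form a compatible family and are isomorphic to the Artin group of that type [HHLP, Theorem 6.1 and Proposition 6.2]. Adding the relations $s_i^2=1$ gives the compatible family $W(Q)$ of Weyl groups [BM]. The groups of [FT] are explicitly presented compatible families for affine types and unpunctured surfaces.

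A path of mutations induces the composite of the maps in (G2), which we call its *pull-back*. Writing $\operatorname{Ad}(g)$ for conjugation by $g$, we have
$$
\phi_{QQ'}\phi_{Q'Q}=\operatorname{Ad}(s_k).\tag{2.3}
$$
Reversing all arrows and replacing each $s_i$ by $s_i^{-1}$ gives the *opposite* compatible family. In it, the map from $G(Q)$ to $G(Q')$ is $\phi_{QQ'}^{-1}$.

## 3. Main results

### 3.1. Monoids determined by quivers

Fix a compatible family $G$.

**Definition 3.1.** Let $\varepsilon$ be a frozen vertex.

1. A mutation at $k$ is *descending* if there is an arrow $k\to\varepsilon$. The vertex $\varepsilon$ is *convergent* if no infinite sequence of descending mutations starts at any seed of $\mathcal U$.
2. The vertex $\varepsilon$ is *light* if, in every seed, all arrows at $\varepsilon$ have weight at most 3, and so do all arrows joining a neighbour of $\varepsilon$ to a mutable vertex.

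We attach two finite subsets $X_\varepsilon,Y_\varepsilon\subseteq G(Q)$ to such a vertex.

**Rule I ($\varepsilon$ convergent).** Starting at $Q$, perform descending mutations in any order until $\varepsilon$ is a source. Let $Q^*$ be the resulting seed and $\phi\colon G(Q^*)\to G(Q)$ the pull-back. Put $\phi(s_j^*)$ in $Y_\varepsilon$ if $\varepsilon\to j$ in $Q^*$, and in $X_\varepsilon$ otherwise.

An *$\varepsilon$-cycle* is a chordless cycle through $\varepsilon$ whose other vertices are mutable. If $\varepsilon$ is light, Lemma 4.2 shows that every $\varepsilon$-cycle is oriented:
$$
C\colon\ \varepsilon\to i_1\to\dots\to i_d\to\varepsilon .
$$
Put $a=b_{\varepsilon i_1}$, $c=b_{i_1i_2}\cdots b_{i_{d-1}i_d}$, $z=b_{i_d\varepsilon}$, and
$$
p_C=s_{i_1}^{-1}\cdots s_{i_{d-1}}^{-1}s_{i_d}s_{i_{d-1}}\cdots s_{i_1},\qquad
q_C=s_{i_d}\cdots s_{i_2}s_{i_1}s_{i_2}^{-1}\cdots s_{i_d}^{-1}.
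$$
Set $w_C=p_C$ if $a\le z$, and $w_C=q_C$ if $a\ge z$. When $a=z$, Lemma 4.2 gives $c=1$, and then $p_C=q_C$ by (G1).

**Rule II ($\varepsilon$ light).** The set $X_\varepsilon$ consists of the $s_j$ with $j\in I$ not adjacent to $\varepsilon$, together with the $w_C$ for all $\varepsilon$-cycles $C$. The set $Y_\varepsilon$ consists of the $s_j$ for those neighbours $j$ of $\varepsilon$ for which $|b_{\varepsilon j}|$ is least among the neighbours in the same component of the mutable part.

**Definition 3.2.** Suppose that every frozen vertex is convergent or light. The monoid $M(Q)$ has generators $s_i^{\pm1}$ $(i\in I)$ and $s_\varepsilon$ $(\varepsilon\in J)$, and the following relations:

* **(R1)** the relations of $G(Q)$, and $s_\varepsilon^2=s_\varepsilon$;
* **(R2)** $s_\varepsilon x=xs_\varepsilon$ for $x\in X_\varepsilon$;
* **(R3)** $s_\varepsilon y^2=y^2s_\varepsilon=s_\varepsilon$ and $s_\varepsilon ys_\varepsilon y=ys_\varepsilon ys_\varepsilon=s_\varepsilon ys_\varepsilon$ for $y\in Y_\varepsilon$.

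We write $\overline M(Q)$ for the quotient in which all the idempotents $gs_\varepsilon g^{-1}$ ($g\in G(Q)$, $\varepsilon\in J$) commute.

**Theorem 3.3.**

1. *If the mutable part has finite type, then every frozen vertex is convergent.*
2. *Suppose that every frozen vertex is convergent or light. Then $M(Q)$ does not depend on the sequences chosen in Rule I, nor on the choice of rule when both apply.*
3. *Under the same hypothesis, for $Q'=\mu_k(Q)$ the assignment*
$$
s'_v\longmapsto\begin{cases}s_ks_vs_k^{-1}&\text{if } v\to k\text{ in }Q,\\ s_v&\text{otherwise,}\end{cases}\qquad v\in I\sqcup J,
$$
*defines isomorphisms $M(Q')\cong M(Q)$ and $\overline M(Q')\cong\overline M(Q)$.*

The proof is given in Section 6.

**Remark 3.4.** In type $A^\varepsilon$, the monoid $M(Q)$ is that of [DLL] for $G=W$, and the inverse braid monoid of [EL] for $G=A$. In types $B^\varepsilon$ and $D^\varepsilon$, the monoids of [DLL, Du] are quotients of $M(Q)$ by further relations attached to paths.

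**Example 3.5.** The following frozen vertices are light.

1. Any set of vertices of a quiver of finite type, once they are frozen. This follows from (F1).
2. A vertex with a single arrow $\varepsilon\to j$ of weight 1 to a simply laced Dynkin quiver, where $\alpha_j$ has coefficient 1 in the highest root. For instance, $j$ may be any vertex of $A_n$. Indeed, in every seed $b_{\varepsilon k}$ is the $j$-th coordinate of a $c$-vector, and the $c$-vectors are roots [ST].
3. A boundary segment, not a loop, of a triangulated unpunctured surface. It lies in one triangle, so its arrows have weight 1. A double arrow at one of its neighbours would make that triangle half of an annulus, and the segment would be a loop.

**Example 3.6.** Let $Q$ have arrows $2\to1\to\varepsilon$ and $2\to3\to\varepsilon$ of weight 1, and $\varepsilon\to2$ of weight 4. Mutating at 1 and then at 3 makes $\varepsilon$ a source with neighbours 1 and 3. Rule I gives
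$$
X_\varepsilon=\{s_3s_1s_2s_1^{-1}s_3^{-1}\},\qquad Y_\varepsilon=\{s_1,s_3\}.
$$
For $G=W=S_4$, Theorem 3.7 below shows that the transposition $(14)$ is the only nontrivial element of $W$ commuting with $s_\varepsilon$. It involves all three mutable generators, whereas each $\varepsilon$-cycle contains only two. So (R2) cannot be replaced here by commutation relations supported on chordless cycles.

### 3.2. Reflection monoids

In this subsection the mutable part has finite type and $G=W$. Put $P_\varepsilon=\langle X_\varepsilon\rangle$ and $\Omega=\bigsqcup_{\varepsilon\in J}W/P_\varepsilon$. For $g\in W$ and $y\in Y_\varepsilon$, join $gP_\varepsilon$ to $gyP_\varepsilon$ by an edge labelled $gyg^{-1}$.

For $F\subseteq\Omega$, let $K_F$ be the group generated by the labels of the edges with both ends in $F$. Call $F$ *closed* if $K_FF=F$. Intersections of closed sets are closed, so every $F$ has a closure $\overline F$. By (R2), the idempotent $e_\mu=gs_\varepsilon g^{-1}$ depends only on $\mu=gP_\varepsilon$. In $\overline M(Q)$ put $e_F=\prod_{\mu\in F}e_\mu$.

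**Theorem 3.7.** *The monoid $\overline M(Q)$ is inverse. It is isomorphic to the monoid of pairs $(F,K_Fg)$, with $F$ closed and $g\in W$, under the product*
$$
(F,K_Fg)(F',K_{F'}g')=(H,K_Hgg'),\qquad H=\overline{F\cup gF'}.
$$
*The centralizer of $s_\varepsilon$ in $W$ is $P_\varepsilon$.*

*Proof.* The normal form argument is the usual one for such monoids, compare [EF13]. The group $K_H$ preserves $H$ and contains both $K_F$ and $gK_{F'}g^{-1}$, so the product is well defined. It is associative because closure is $W$-equivariant.

With Rule I, the set $X_\varepsilon\cup Y_\varepsilon$ consists of $|I|$ reflections generating a reflection group of rank $|I|$. None of them is redundant, so $Y_\varepsilon\cap P_\varepsilon=\emptyset$. Thus there are no loops, and singletons are closed.

The assignment $g\mapsto(\emptyset,g)$, $s_\varepsilon\mapsto(\{P_\varepsilon\},1)$ respects the defining relations. In particular, the three words in the second relation of (R3) all go to $(F,K_F)$ with $F=\overline{\{P_\varepsilon,yP_\varepsilon\}}$. The resulting homomorphism sends $e_Fg$ to $(\overline F,K_{\overline F}g)$, so it is surjective.

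Every element of $\overline M(Q)$ has the form $e_Fg$. By (R3), $re_\mu e_\nu=e_\mu e_\nu r=e_\mu e_\nu$ for every edge $\{\mu,\nu\}$ with label $r$. Hence $he_F=e_Fh=e_F$ and $e_{hF}=e_F$ for $h\in K_F$. Iterating gives $e_F=e_{\overline F}$. So $e_Fg$ depends only on its image, and the map is injective.

The idempotents are the $e_F$, which commute, and $g^{-1}e_F$ is an inverse of $e_Fg$. Finally, distinct points $\mu$ give distinct idempotents $e_\mu$, which proves the last statement. ∎

Let $W$ act as a reflection group on a Euclidean space $V$, with simple roots $\alpha_j$, and choose nonzero dominant vectors $\lambda_\varepsilon$. Let $\mathcal S$ be the set of intersections of the hyperplanes $(g\lambda_\varepsilon)^\perp$, $g\in W$, including $V$ itself. The reflection monoid $M(W,\mathcal S)$ consists of the restrictions of elements of $W$ to members of $\mathcal S$ [EF10]. Taking the dominant roots for the $\lambda_\varepsilon$ gives the Coxeter arrangement monoid.

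Let $Q_0$ be a Dynkin quiver for $W$ together with frozen sources $\varepsilon$, where $\varepsilon\to j$ exactly when $(\lambda_\varepsilon,\alpha_j)>0$. Then $P_\varepsilon$ is the stabilizer of $\lambda_\varepsilon$. By Theorem 3.3, we may therefore identify $\Omega$ with $\bigsqcup W\lambda_\varepsilon$ for every $Q$ in the mutation class of $Q_0$.

**Corollary 3.8.** *Let $Q$ be any quiver in the mutation class of $Q_0$.*

1. *$M(W,\mathcal S)$ is the quotient of $\overline M(Q)$ by the relations $e_Fe_\mu=e_F$ for $\mu\in\operatorname{span}F$, and $e_Fr=e_F$ for reflections $r$ whose root lies in $\operatorname{span}F$.*
2. *For $A^\varepsilon_{n-1}$, $B^\varepsilon_n$ and $D^\varepsilon_n$, write $s_\varepsilon=e_\lambda$, where $\lambda$ is a signed coordinate vector. In type $A$, the Boolean reflection monoid is $M(Q)$. In type $B$, it is $M(Q)$ modulo $rs_\varepsilon=s_\varepsilon r=s_\varepsilon$, where $r$ is the reflection in $\lambda$. In type $D$, it is $M(Q)$ modulo $gs_\varepsilon=s_\varepsilon g$, for any one $g$ with $g\lambda=-\lambda$.*

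*Proof.* (1) Send $e_\mu$ to the identity map of $\mu^\perp$. Relation (R3) holds because the root of an edge label is proportional to the difference of the ends of the edge. The additional relations also hold, and the map is onto.

The elements $e_Fg$ and $e_{F'}g'$ have the same image exactly when $F^\perp=F'^\perp$ and $g'g^{-1}$ fixes $F^\perp$ pointwise. That pointwise stabilizer is generated by the reflections it contains [H, Theorem 1.12]. So the additional relations identify these two elements.

(2) The edges are all pairs $\{\mu,\nu\}$ with $\nu\ne\pm\mu$, labelled by the reflection in $\mu-\nu$. In types $B$ and $D$ the extra relation gives $e_\mu=e_{-\mu}$. So in each type all the $e_\mu$ commute, by (R3).

Every element is then $e_Sg$ for a set $S$ of coordinates. The idempotent $e_S$ absorbs all reflections supported on $S$, and these generate the pointwise stabilizer of the subspace on which the coordinates in $S$ vanish. We conclude as in (1). ∎

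## 4. Mutations of quivers with frozen vertices

### 4.1. Descending mutations

Let $i,j$ be mutable with $b=b_{ij}\ge0$. The *short path* from $Q$ mutates at $i$ and then at $j$. The *long path* mutates at $j,i,j,\dots$.

Let $v$ be a third vertex with $\theta_i=b_{iv}\ge0$ and $\theta_j=b_{jv}\ge0$. At each step, record $b_{kv}$, where $k$ is the vertex about to be mutated. By (2.1), the short path records $\theta_i,\theta_j$. The long path records $u_1,u_2,\dots$, where
$$
u_0=-\theta_i,\qquad u_1=\theta_j,\qquad u_{r+1}=bu_r-u_{r-1},
$$
for as long as the recorded values are nonnegative. If $b^2\le3$, then $b=2\cos(\pi/m)$ with $m=m_{ij}$, and
$$
u_r=\frac{\theta_j\sin(r\pi/m)+\theta_i\sin((r-1)\pi/m)}{\sin(\pi/m)}\ge0\qquad(1\le r\le m).\tag{4.1}
$$
On the other hand,
$$
\text{if } b\ge2 \text{ and } \theta_j>0,\text{ then } 0<u_1<u_2<\cdots.\tag{4.2}
$$

**Lemma 4.1.** *If the mutable part has finite type, every frozen vertex is convergent. Otherwise one can attach a frozen vertex that is neither convergent nor light.*

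*Proof.* Set the initial cluster variables and the frozen variables equal to 1. Every cluster variable then becomes a positive real number. For a seed with cluster $(x_j)$ put
$$
E=\sum_{j\in I}B_{j\varepsilon}\log x_j .
$$
If $B_{k\varepsilon}>0$, then $B'_{k\varepsilon}=-B_{k\varepsilon}$ and $B'_{j\varepsilon}=B_{j\varepsilon}+[B_{jk}]_+B_{k\varepsilon}$ for $j\neq k$. Therefore
$$
E'-E=B_{k\varepsilon}\Big(\log\prod_{j\in I}x_j^{[B_{jk}]_+}-\log(x_kx'_k)\Big).
$$
This is negative, because the product is one of the two positive terms of the exchange relation for $x_kx'_k$. In finite type $E$ takes finitely many values by (F1), so $\varepsilon$ is convergent.

In infinite type, some seed has a mutable arrow $i\to j$ of weight at least 4. Attach $\varepsilon$ with arrows $i\to\varepsilon$ and $j\to\varepsilon$. It is not light, and by (4.2) it is not convergent. ∎

### 4.2. Chordless cycles

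Suppose that a chordless cycle of length at least 4 contains $u\to k\to v$ with $k$ mutable. After mutation at $k$, its other vertices form a chordless cycle with $b'_{uv}=b_{uk}b_{kv}$. We call this *contracting* $k$.

**Lemma 4.2.** *Let $\varepsilon$ be light and let $C$ be an $\varepsilon$-cycle in some $Q\in\mathcal U$.*

1. *$C$ is oriented.*
2. *The numbers $a,c,z$ are $1,\kappa,\kappa$ in some order, with $\kappa\in\{1,\sqrt2,\sqrt3\}$. Thus $a\le z$ if and only if $ac=z$, and $a\ge z$ if and only if $a=cz$.*
3. *If a mutable vertex $k\notin C$ has both an arrow to $C$ and an arrow from $C$, then $C\cup\{k\}$ is an $\varepsilon$-cycle in $\mu_k(Q)$.*

*Proof.* (1) Take a shortest non-oriented $\varepsilon$-cycle $\varepsilon,i_1,\dots,i_d$ occurring in $\mathcal U$. Suppose $d\ge3$. By minimality no vertex can be contracted, so every $i_r$ is a source or a sink of the cycle. After mutation at $i_1$, the vertex $i_2$ can be contracted while $i_3$ is still a source or a sink. This contradicts minimality.

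So the cycle is a triangle, and exactly one of its vertices is neither a source nor a sink. If that vertex is $\varepsilon$, a mutation at $i_1$ makes it a mutable vertex. Mutating at this mutable vertex creates an arrow at $\varepsilon$ with $|b|\ge2$, a contradiction.

(2) Contract $i_2,\dots,i_{d-1}$ and apply (2.2).

(3) Suppose first that $k$ is adjacent to $\varepsilon$. Reversing all arrows if necessary, assume $\varepsilon\to k$. Let $r$ be minimal with $i_r$ adjacent to $k$. If $r<d$, then $\varepsilon,i_1,\dots,i_r,k$ is a non-oriented $\varepsilon$-cycle. So $k$ is adjacent only to $\varepsilon$ and $i_d$ on $C$, and $k\to i_d$ by (1).

After mutation at $k$ we have $b'_{\varepsilon i_d}=b_{\varepsilon k}b_{ki_d}-z$, which is nonnegative by (2.2). If it were positive, $C$ would become non-oriented. So it is zero, as required.

Now suppose that $k$ is not adjacent to $\varepsilon$. Contract the vertices of $C$ before the first neighbour of $k$ and after the last one. This does not affect the arrows among the remaining mutable vertices, so we may assume that $k$ is adjacent to $i_1$ and $i_d$.

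If $d\ge3$, then $i_1\to k\to i_d$ by (1). Contracting $i_d$ creates $k\to\varepsilon$ and leaves the arrows between $k$ and $i_1,\dots,i_{d-1}$ unchanged. By the first case, $k$ is not adjacent to $i_2,\dots,i_{d-1}$. Starting again from $Q$, mutations at $i_2,\dots,i_{d-1},k$ now give $b_{i_1i_d}\ge2$, contradicting lightness.

Hence $d=2$. A path $i_1\to k\to i_2$ would give $b'_{i_1i_2}\ge2$, so $i_2\to k\to i_1$. Then $b'_{i_2i_1}=b_{i_2k}b_{ki_1}-b_{i_1i_2}$ is nonnegative by (2.2), and it is zero by (1). ∎

## 5. Polygon relations and cycle relations

**Lemma 5.1.** *Let $b_{ij}\ge0$, $b_{ij}^2\le3$ and $m=m_{ij}$. The short path and the first $m$ steps of the long path end at the same seed and have the same pull-back. The generator at the vertex mutated in the $m$-th step of the long path pulls back to $s_i$.*

*Proof.* By (F2), the relevant seeds are $Q_n$ for $n\in\mathbb Z/(m+2)$, where $Q_n$ contains cluster variables $k_n,k_{n+1}$ with $b_{k_nk_{n+1}}=b_{ij}$. Here $Q_1=Q$, $k_1=i$ and $k_2=j$. Both paths end at $Q_3$.

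Along the short path, the generators at $k_3,k_4$ pull back to $s_i,s_j$. Along the long path, the generator mutated in step $r$ pulls back to $\rho_r$, where $\rho_0=s_i$, $\rho_1=s_j$ and $\rho_{r+1}=\rho_r\rho_{r-1}\rho_r^{-1}$. Thus
$$
\rho_r=(s_js_i\cdots)_r\,(s_js_i\cdots)_{r-1}^{-1},
$$
and (G1) gives $\rho_m=s_i$ and $\rho_{m+1}=s_j$. Step $m$ creates $k_3$. So the two pull-backs agree at $k_3$ and $k_4$, and the last assertion holds.

To treat the other generators, put $\xi_n=\phi_{Q_nQ_{n+1}}$ and $\eta_n=\phi_{Q_nQ_{n-1}}$. The pull-backs along the short and long paths from $Q_n$ are
$$
S_n=\xi_n\xi_{n+1},\qquad L_n=\eta_n\eta_{n-1}\cdots\eta_{n-m+1}.
$$
Clearly $L_n\eta_{n+2}=\eta_nL_{n-1}$. By (2.3), and because $\xi_n$ does not conjugate the generator at $k_{n+1}$,
$$
S_n\eta_{n+2}=\operatorname{Ad}(s_{k_{n+1}})\,\xi_n=\eta_nS_{n-1}.
$$
So the automorphisms $D_n=L_nS_n^{-1}$ satisfy $D_n=\eta_nD_{n-1}\eta_n^{-1}$. By the preceding paragraph, $D_n$ fixes $s_{k_n}$ and $s_{k_{n+1}}$.

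Let $v$ be any other mutable vertex. The map $\eta_n$ sends $s_v$ either to $s_v$ or to its conjugate by $s_{k_{n+1}}$. Hence $D_n$ fixes $s_v$ if and only if $D_{n-1}$ does.

Apply Lemma 4.1 to the opposite of the subquiver on $\{i,j,v\}$, with $v$ frozen. It gives an $n$ for which $Q_n$ has no arrow from $v$ to $k_n$ or $k_{n+1}$. By Section 4.1, along both paths from this $Q_n$ there is never an arrow from $v$ to the vertex being mutated. So $D_n(s_v)=s_v$ for this $n$, and hence for all $n$. ∎

**Lemma 5.2.** *Let $\varepsilon$ be light, and let $C$ be an $\varepsilon$-cycle of $Q$ with $d\ge3$. Let $C'$ be obtained by contracting $k=i_r$, where $r\ge2$, and put $\phi=\phi_{Q,\mu_k(Q)}$. Then either $\phi(w_{C'})=w_C$, or $r<d$ and $\phi(w_{C'})=s_kw_Cs_k^{-1}$.*

*Proof.* Among the generators on $C'$, only the one at $i_{r-1}$ changes, becoming $s_ks_{i_{r-1}}s_k^{-1}$. Since $s_k$ commutes with $s_{i_1},\dots,s_{i_{r-2}}$, substitution gives $\phi(q_{C'})=q_C$. For $r<d$ it also gives $\phi(p_{C'})=s_kp_Cs_k^{-1}$. In that case $a$ and $z$ are unchanged, and we are done.

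Let $r=d$ and $\beta=b_{i_{d-1}k}$. The numbers attached to $C'$ are $(a,c/\beta,\beta z)$. If $a\ge\beta z$, then $w_{C'}=q_{C'}$ and $w_C=q_C$. Otherwise these numbers are $(1,\kappa,\kappa)$ with $\kappa\ge\sqrt2$, and $c\le\sqrt3$ forces $\beta=1$. Then $a<z$ and $s_ks_{i_{d-1}}s_k^{-1}=s_{i_{d-1}}^{-1}s_ks_{i_{d-1}}$, so $\phi(p_{C'})=p_C$. ∎

## 6. The proof of Theorem 3.3

Fix a frozen vertex $\varepsilon$. Its *frame* in $Q$ is the pair $\mathcal F(Q)=(P,T)$, where $P=\langle X_\varepsilon\rangle$ and $T$ is the set of $P$-conjugates of elements of $Y_\varepsilon$. Relations (R2) and (R3) are equivalent to the same relations for all $x\in P$ and $y\in T$. So $M(Q)$ depends only on the frames.

**Proposition 6.1.** *The frame given by Rule I is independent of the chosen sequence. For either rule, let $Q'=\mu_k(Q)$, and suppose that $Q$ has no arrow $\varepsilon\to k$. Then $\phi_{QQ'}(\mathcal F(Q'))=\mathcal F(Q)$. If $k$ is not adjacent to $\varepsilon$, then also $s_k\in P$.*

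### 6.1. Proof of Theorem 3.3

Part (1) is contained in Lemma 4.1.

For (2), it remains to compare the two rules when $\varepsilon$ is both convergent and light. If $\varepsilon$ is a source in $Q^*$, then $Q^*$ has no $\varepsilon$-cycle, by Lemma 4.2(1). So $\varepsilon$ has at most one neighbour in each component of the mutable part, since a closest pair of neighbours would give an $\varepsilon$-cycle. The rules therefore agree at $Q^*$. By Proposition 6.1, both frames at $Q$ are the pull-backs of this common frame.

For (3), the assignment is an isomorphism between the free products of $G(Q')$, respectively $G(Q)$, with the free monoid on the frozen generators.

* If there is no arrow $\varepsilon\to k$, it sends $s'_\varepsilon$ to $s_\varepsilon$ and $\mathcal F(Q')$ to $\mathcal F(Q)$.
* If $\varepsilon\to k$, apply Proposition 6.1 at $Q'$ and use (2.3). Then $s'_\varepsilon$ goes to $s_ks_\varepsilon s_k^{-1}$ and $\mathcal F(Q')$ goes to $s_k\mathcal F(Q)s_k^{-1}$.

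In both cases the relations for $\varepsilon$ in $Q'$ become relations equivalent to those in $Q$. So $M(Q')\cong M(Q)$. The isomorphism matches the conjugates of the frozen generators, and therefore descends to $\overline M$. ∎

### 6.2. The proof of Proposition 6.1 for Rule I

Let $h(Q)$ be the maximal length of a descending sequence from $Q$. It is finite by König's lemma.

**Step 1.** We show by induction on $h(Q)$ that all maximal descending sequences from $Q$ have the same end and the same pull-back. If two of them start at the same vertex, the inductive hypothesis applies directly.

Suppose they start at $i\ne j$, where $b_{ij}\ge0$. By (4.2) and convergence, $b_{ij}^2\le3$. By Section 4.1, the short path and the first $m_{ij}$ steps of the long path are descending. By Lemma 5.1 they have the same end and the same pull-back. Extend both by one maximal descending sequence, and apply the inductive hypothesis at $\mu_i(Q)$ and at $\mu_j(Q)$.

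This proves that the frame is well defined. It also proves the proposition when $k\to\varepsilon$, since we may start the descending sequence at $k$.

**Step 2.** Let $k$ be non-adjacent to $\varepsilon$, so that the arrows at $\varepsilon$ are the same in $Q$ and $Q'$. By (2.3), the assertion is symmetric in $Q$ and $Q'$. We use induction on $h(Q)+h(Q')$.

If $\varepsilon$ is a source, then $s_k\in X_\varepsilon$. The map $\phi_{QQ'}$ changes generators only by conjugation by $s_k$, so the assertion holds.

Otherwise choose $j\to\varepsilon$. Interchanging $Q$ and $Q'$ if necessary, assume $b_{kj}\ge0$. Apply Section 4.1 with $i=k$, $v=\varepsilon$ and $\theta_i=0<\theta_j$. Again $b_{kj}^2\le3$ by (4.2). Put $m=m_{kj}$.

The short path is $Q,Q',Q^\dagger$, and its second step is descending. By (4.1), the long path makes $m-1\ge1$ descending steps to a seed $Q''$. It then reaches $Q^\dagger$ by a mutation at a vertex $l$ not adjacent to $\varepsilon$.

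Since $h(Q'')+h(Q^\dagger)<h(Q)+h(Q')$, the assertion holds for this last mutation. Together with Step 1, this shows that the long path pulls $\mathcal F(Q^\dagger)$ back to $\mathcal F(Q)$, and that it pulls the generator at $l$ back into $P$. By Lemma 5.1, that generator pulls back to $s_k$, and the short path has the same pull-back as the long one. Hence $s_k\in P$ and
$$
\mathcal F(Q)=\phi_{QQ'}\phi_{Q'Q^\dagger}(\mathcal F(Q^\dagger))=\phi_{QQ'}(\mathcal F(Q')).\qquad∎
$$

### 6.3. The proof of Proposition 6.1 for Rule II

Identify $G(Q')$ with $G(Q)$ by $\phi_{QQ'}$. Write $t_j$ for the generators of $G(Q')$ and $(P',T')$ for the frame of $Q'$. If $k$ is not adjacent to $\varepsilon$, then $s_k\in P$ by definition.

Passing to the opposite family replaces each $w_C$ by its inverse and each frame $(P,T)$ by $(P,T^{-1})$. Moreover, the opposite of $Q'$ has no arrow $\varepsilon\to k$. So the roles of $Q$ and $Q'$ can be interchanged. We refer to this as *symmetry*.

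**Step 1: $P'=P$.** By symmetry it suffices to show that $P'\subseteq P$.

Let $j$ be non-adjacent to $\varepsilon$ in $Q'$. Unless $j\to k\to\varepsilon$ in $Q$, the vertex $j$ is also non-adjacent to $\varepsilon$ in $Q$. Then either $t_j=s_j$, or $s_k\in P$ and $t_j=s_ks_js_k^{-1}$. If $j\to k\to\varepsilon$, then $b_{\varepsilon j}=b_{jk}b_{k\varepsilon}$, and $t_j=q_C=w_C$ for the triangle $C$ on $\varepsilon,j,k$. In all cases $t_j\in P$.

Now let $C'$ be an $\varepsilon$-cycle of $Q'$.

*Case 1: $k\notin C'$, and the arrows between $k$ and $C'$, if any, all point the same way.* Then $C'$ is also a cycle $C$ of $Q$. We have $w_{C'}=w_C$ unless the arrows in $Q$ point towards $k$. In that case $k$ is not adjacent to $\varepsilon$, and $w_{C'}=s_kw_Cs_k^{-1}\in P$.

*Case 2: $k\notin C'$, and there are arrows in both directions.* By Lemma 4.2(3), $C'$ is obtained by contracting $k$ in an $\varepsilon$-cycle of $Q$. Lemma 5.2 gives $w_{C'}\in P$.

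*Case 3: $k\in C'$, and $C'$ has length at least 4.* Contracting $k$ gives an $\varepsilon$-cycle $C$ of $Q$. Apply Lemma 5.2 to the opposite family. Either $w_{C'}=w_C$, or $k$ is not adjacent to $\varepsilon$ and $w_{C'}$ is conjugate to $w_C$ by $s_k^{\pm1}\in P$.

*Case 4: $C'$ is a triangle $\varepsilon\to k\to j\to\varepsilon$, with numbers $(a,c,z)$.* In $Q$ we have $j\to k\to\varepsilon$ and $b_{\varepsilon j}=ac-z$. If $a\le z$, then $j$ is not adjacent to $\varepsilon$ in $Q$, and $w_{C'}=s_k^{-1}t_js_k=s_j\in P$.

Otherwise $(a,c,z)=(\kappa,\kappa,1)$ with $\kappa>1$, and $b_{\varepsilon j}=\kappa^2-1$. Lightness forces $\kappa=\sqrt2$. The triangle $C\colon\varepsilon\to j\to k\to\varepsilon$ of $Q$ then has numbers $(1,\sqrt2,\sqrt2)$. By (G1) with $m_{jk}=4$,
$$
w_{C'}=t_js_kt_j^{-1}=s_ks_js_ks_j^{-1}s_k^{-1}=s_j^{-1}s_ks_j=w_C .
$$

**Step 2: $T'=T$.** If $k$ is not adjacent to $\varepsilon$, the neighbours of $\varepsilon$ and their weights are unchanged. Each $t_j$ is $P$-conjugate to $s_j$, so $T'=T$.

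Let $k\to\varepsilon$. We claim that for each neighbour $j$ of $\varepsilon$ in $Q$, there is a neighbour $j'$ of $\varepsilon$ in $Q'$, in the same component, such that either

* $|b'_{\varepsilon j'}|<|b_{\varepsilon j}|$, or
* $|b'_{\varepsilon j'}|=|b_{\varepsilon j}|$ and $t_{j'}$ is $P$-conjugate to $s_j$.

If there is no arrow $j\to k$, take $j'=j$. Otherwise, by Lemma 4.2(1), we have a triangle $C\colon\varepsilon\to j\to k\to\varepsilon$ with numbers $(a,c,z)$.

* If $a>z$, take $j'=k$.
* If $a=z$, take $j'=k$. Here $m_{jk}=3$ and $s_jw_C=s_ks_j=w_Ct_k$.
* If $a<z$, then $(a,c,z)=(1,\kappa,\kappa)$ and $b'_{j\varepsilon}=\kappa^2-1$, so $\kappa=\sqrt2$. Take $j'=j$, whose arrow still has weight 1. Here $m_{jk}=4$ and $s_jw_C=s_ks_j=w_Ct_j$.

This proves the claim, and by symmetry it also holds with $Q$ and $Q'$ interchanged. So the least weight of an arrow between $\varepsilon$ and a given component is the same in both quivers. For a neighbour attaining this least weight, only the second alternative is possible. Therefore $T=T'$, and Proposition 6.1 is proved. ∎
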